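\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\bf\large A short existence proof for L\'evy driven CARMA generalized processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{5mm}

We give an elementary proof of Berger's theorem that the equation $p(D)s=q(D)\dot L$ on $\bR^d$ has a stationary generalized solution if $q(i\cdot)/p(i\cdot)$ is holomorphic in a strip and the L\'evy white noise $\dot L$ has a logarithmic moment of order $d$. The proof rests on the maximum principle in one variable, a shift of contour and dominated convergence. It needs neither stochastic integration nor algebraic geometry. The method also yields Berger's theorem on convolutions of L\'evy white noise.

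\section{Introduction}
A continuous time autoregressive moving average (CARMA) process is a stationary solution of the formal equation
\begin{align}\label{spde}
p(D)s=q(D)\dot L
\end{align}
on the real line, where $p$ and $q$ are polynomials and $\dot L$ is the derivative of a L\'evy process. For $\deg p>\deg q$, Brockwell and Lindner \cite{BL} characterized its existence in terms of the poles of $q/p$ and a logarithmic moment of the noise. Brockwell and Hannig \cite{BH} removed the restriction on the degrees in the Gaussian case by passing to generalized processes. CARMA random fields on $\bR^d$ were proposed by Brockwell and Matsuda \cite{BM} and by Pham \cite{Pham}.

Berger \cite{B1} connected these models by reading \eqref{spde} as a stochastic partial differential equation (SPDE) for a generalized process on $\bR^d$. His existence theorem \cite[Theorem 4.3]{B1} provides a stationary solution whenever $q(i\cdot)/p(i\cdot)$ extends holomorphically to a strip around $\bR^d$ and the L\'evy measure satisfies $\int_{|r|>1}(\log|r|)^d\nu(dr)<\infty$.

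The analytic half of his proof first cancels common factors to obtain a denominator without zeros. It then bounds $q/p$ by adapting H\"ormander's inequality \cite[Lemma 2]{H58}, which rests on the Tarski--Seidenberg theorem. After division by a power of $1+\sum_jz_j^2$, a Paley--Wiener theorem gives a kernel in a weighted $L^2$-space. The probabilistic half is a convolution theorem \cite[Theorem 3.4]{B1}, the other main result of that paper. It is proved by checking the three integrability conditions of Rajput and Rosi\'nski \cite[Theorem 2.7]{RR} term by term, and its hypothesis is verified in \cite[Example 3.8]{B1}. The later construction of solutions as Fourier hyperfunctions \cite[Section 3]{B2} reuses both halves, and the extension to general kernels in \cite[Section 3]{BMo} follows the second.

The aim of this note is to prove both theorems, under the same hypotheses, without this machinery. There are two simplifications.
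\begin{itemize}
\item[i)] On all complex lines with a suitable fixed direction, $p$ has the same leading coefficient. The maximum principle therefore bounds $q/p$ by nearby values of $q$, whether or not $p$ has zeros. This replaces both the cancellation and H\"ormander's inequality. We then apply $q/p$ directly to test functions, so that no kernel has to be constructed.
\item[ii)] The characteristic exponent of the noise has a monotone majorant. Hence a single instance of dominated convergence gives the existence, the continuity and the law of the solution. This replaces the integration theory and the estimates of distribution functions.
\end{itemize}
The individual tools are known. The inequality behind i) is the classical lemma of Malgrange \cite{Mal}, see \cite[Section 7.3]{H}, and the shift of contour is the usual Paley--Wiener argument. Bounding the characteristic exponent and composing the noise with a left inverse of the adjoint operator is the approach of Fageot, Amini and Unser \cite{FAU} for tempered noise. Fageot and Humeau \cite[Section 3.1]{FH} extend the noise to indicator functions by a Cauchy argument with characteristic functions like the one below. The solution we obtain is Berger's. Our contribution is only the shorter route to it, and every step of that route is proved here.

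Section \ref{sec2} fixes notation. Section \ref{sec3} contains the probabilistic step, Proposition \ref{prop}, and derives the convolution theorem from it. Section \ref{sec4} proves the main result, Theorem \ref{main}, from Proposition \ref{prop}, without using the convolution theorem.

\section{Notation and Preliminaries}\label{sec2}
We write $\|\cdot\|$ for the Euclidean norm, $x\cdot z=\sum_jx_jz_j$, $x\wedge y=\min\{x,y\}$, $B_R(x)$ for the open ball in $\bR^d$ and $\lambda^d$ for Lebesgue measure. Integrals without a domain are taken over $\bR^d$. For $\varepsilon>0$ let
$$S_\varepsilon:=\{z\in\bC^d:\|\Im z\|<\varepsilon\}.$$
The space of real smooth functions on $\bR^d$ with compact support is $\cD=\cD(\bR^d)$. We put $D=(\partial_1,\dots,\partial_d)$ and $\|\varphi\|_N:=\max_{|\alpha|\le N}\sup|D^\alpha\varphi|$. Then $\varphi_n\to0$ in $\cD$ means that the supports lie in one ball and $\|\varphi_n\|_N\to0$ for all $N\in\bN_0$.

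The Fourier transform $\cF\varphi(z)=\int e^{-ix\cdot z}\varphi(x)\,dx$ of $\varphi\in\cD$ is entire, and $(iz)^\alpha\cF\varphi(z)=\cF(D^\alpha\varphi)(z)$. If $\supp\varphi\subset B_R(0)$ and $z\in S_\varepsilon$, the right-hand side has modulus at most $e^{\varepsilon R}\lambda^d(B_R(0))\|\varphi\|_{|\alpha|}$. Thus, for such $\varphi$ and $z$ and all $N\in\bN_0$,
\begin{align}\label{decay}
|\cF\varphi(z)|\le C_{N,R,\varepsilon}\|\varphi\|_N(1+\|z\|)^{-N}.
\end{align}

By $L^0(\Omega)$ we denote the real random variables on a fixed probability space, with convergence in probability. This space is complete, and $X_n\to0$ in $L^0(\Omega)$ if and only if $\bE e^{iuX_n}\to1$ for all $u\in\bR$.

\section{L\'evy white noise and generalized processes}\label{sec3}
\subsection{The concept of a generalized process}
Our setting is that of \cite{B1}.

\begin{definition}
A \emph{generalized process} is a linear map $s:\cD\to L^0(\Omega)$, $\varphi\mapsto\langle s,\varphi\rangle$, such that $\langle s,\varphi_n\rangle\to0$ whenever $\varphi_n\to0$ in $\cD$. It is \emph{stationary} if the finite-dimensional distributions of $(\langle s,\varphi(\cdot-t)\rangle)_{\varphi\in\cD}$ do not depend on $t\in\bR^d$.
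\end{definition}

\begin{definition}
Let $a\ge0$, $\gamma\in\bR$, and let $\nu$ be a measure on $\bR$ with $\nu(\{0\})=0$ and $\int_\bR(1\wedge r^2)\nu(dr)<\infty$. A \emph{L\'evy white noise} with characteristic triplet $(a,\gamma,\nu)$ is a generalized process $\dot L$ such that
\begin{align}\label{cf}
\bE e^{i\langle\dot L,f\rangle}=\exp\int\psi(f(x))\,dx
\end{align}
for all $f\in\cD$, where
$$\psi(u)=i\gamma u-\frac a2u^2+\int_\bR\big(e^{iru}-1-iru\one_{|r|\le1}\big)\nu(dr).$$
\end{definition}

The function $\psi$ is continuous and $\psi(0)=0$. For the rest of this section we fix such a noise.

\subsection{Generalized processes constructed by dominated convergence}
\begin{definition}
An \emph{envelope} is a bounded and integrable Borel function $g:\bR^d\to[0,\infty)$ with
\begin{align}\label{env}
\int_{|r|>1}\int\big(1\wedge|r|g(x)\big)\,dx\,\nu(dr)<\infty.
\end{align}
\end{definition}

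Positive multiples of envelopes are envelopes, since $1\wedge cy\le\max\{1,c\}(1\wedge y)$ for $c,y\ge0$. The inequalities $|e^{iy}-1-iy|\le y^2/2$ and $|e^{iy}-1|\le2(1\wedge|y|)$ show that $|f|\le g$ implies the pointwise bound
$$|\psi(f)|\le|\gamma|g+\frac{g^2}2\Big(a+\int_{|r|\le1}r^2\nu(dr)\Big)+2\int_{|r|>1}(1\wedge|r|g)\,\nu(dr).$$
If $g$ is an envelope, the right-hand side is integrable over $\bR^d$. Hence, if real Borel functions $f_n$ are bounded in modulus by one envelope and converge pointwise to $f$, dominated convergence gives
\begin{align}\label{dc}
\int\psi(uf_n(x))\,dx\to\int\psi(uf(x))\,dx\quad\text{for all }u\in\bR.
\end{align}

Fix $\chi\in\cD$ with $0\le\chi\le1$ and $\chi=1$ on $B_1(0)$, and put $\chi_n:=\chi(\cdot/n)$.

\begin{proposition}\label{prop}
Let $T:\cD\to C^\infty(\bR^d,\bR)$ be linear and commute with translations. Suppose that for every $R>0$ there are $N\in\bN_0$ and an envelope $g$ such that
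\begin{align}\label{dom}
|T\varphi|\le\|\varphi\|_N\,g\quad\text{whenever }\supp\varphi\subset B_R(0).
\end{align}
Then the limit $\langle s,\varphi\rangle:=\lim_{n\to\infty}\langle\dot L,\chi_nT\varphi\rangle$ exists in probability and defines a stationary generalized process. If $T\varphi\in\cD$, then $\langle s,\varphi\rangle=\langle\dot L,T\varphi\rangle$ a.s.
\end{proposition}

\begin{proof}
The test functions $(\chi_n-\chi_k)T\varphi$ are bounded by one envelope and tend to $0$ pointwise as $n,k\to\infty$. By \eqref{cf} and \eqref{dc}, the characteristic function of $\langle\dot L,\chi_nT\varphi\rangle-\langle\dot L,\chi_kT\varphi\rangle$ tends to $1$. So the sequence is Cauchy in $L^0(\Omega)$ and the limit exists. It is linear in $\varphi$, and \eqref{dc} with $f_n=\chi_nT\varphi$ gives
\begin{align}\label{cfs}
\bE e^{iu\langle s,\varphi\rangle}=\exp\int\psi(uT\varphi(x))\,dx,\quad u\in\bR.
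\end{align}
If $\varphi_n\to0$ in $\cD$, then by \eqref{dom} we may use \eqref{dc} with $f_n=T\varphi_n$ and $f=0$, so $\langle s,\varphi_n\rangle\to0$ by \eqref{cfs}. The right-hand side of \eqref{cfs} is unchanged when $\varphi$ is translated. Applied to linear combinations of test functions, this shows that $s$ is stationary. Finally, if $T\varphi\in\cD$, then $\chi_nT\varphi=T\varphi$ for large $n$.
\end{proof}

A reader interested only in CARMA processes may now go to Section \ref{sec4}. The statement of the convolution theorem refers to the usual linear extension of $\dot L$ beyond $\cD$, so we recall its definition from \cite[Section 3]{FH} and \cite[Section 3.1]{B1}. The noise is first extended to elementary functions, that is, to linear combinations of indicators of Borel sets of finite measure, and \eqref{cf} holds for these. A Borel function $f$ belongs to the \emph{domain} of $\dot L$ if there are elementary $f_n\to f$ a.e.\ such that $\langle\dot L,f_n\one_A\rangle$ converges in probability for each Borel set $A$. One then puts $\langle\dot L,f\rangle:=\lim_n\langle\dot L,f_n\rangle$.

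\begin{theorem}[{\cite[Theorem 3.4]{B1}}]\label{conv}
Let $G\in L^1(\bR^d)$ be real valued. For $R,y>0$ put
$$G_R(x):=\int_{B_R(x)}|G(t)|\,dt,\qquad h_R(y):=y\int_0^{1/y}\lambda^d(\{G_R>\alpha\})\,d\alpha.$$
Suppose that $\int_{|r|>1}h_R(|r|)\nu(dr)<\infty$ for all $R>0$. Then $G*\varphi$ is in the domain of $\dot L$ for every $\varphi\in\cD$, and $\varphi\mapsto\langle\dot L,G*\varphi\rangle$ is a stationary generalized process.
\end{theorem}

\begin{proof}
The function $G_R=|G|*\one_{B_R(0)}$ is bounded and integrable, and Tonelli's theorem gives $h_R(y)=\int(1\wedge yG_R(x))\,dx$. So the hypothesis says exactly that each $G_R$ is an envelope. Since $|G*\varphi|\le\|\varphi\|_0\,G_R$ if $\supp\varphi\subset B_R(0)$, Proposition \ref{prop} applies to $T\varphi=G*\varphi$.

It remains to identify the limit. Let $f$ be a Borel function bounded in modulus by an envelope, and take elementary $f_n\to f$ pointwise with $|f_n|\le|f|$. By \eqref{dc} for $(f_n-f_k)\one_A$, the sequence $\langle\dot L,f_n\one_A\rangle$ is Cauchy for each Borel set $A$. Thus $f$ is in the domain of $\dot L$, and \eqref{cf} holds for $f$ by \eqref{dc}. This applies to $T\varphi$ and to the multiples of $(1-\chi_n)T\varphi$. Hence $\langle\dot L,(1-\chi_n)T\varphi\rangle\to0$ by \eqref{dc}, that is, $\langle s,\varphi\rangle=\langle\dot L,T\varphi\rangle$ a.s.
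\end{proof}

\section{CARMA generalized processes}\label{sec4}
Let $p\neq0$ and $q$ be real polynomials in $d$ variables. Their degrees are arbitrary, they may have common factors, and we set $\deg 0:=0$.

\begin{definition}
A \emph{CARMA$(p,q)$ generalized process} driven by $\dot L$ is a generalized process $s$ that solves \eqref{spde} in the sense that
\begin{align}\label{weak}
\langle s,p(-D)\varphi\rangle=\langle\dot L,q(-D)\varphi\rangle\quad\text{a.s. for each }\varphi\in\cD.
\end{align}
\end{definition}

\begin{assumption}\label{ass}
For some $\varepsilon>0$, the quotient $q(i\cdot)/p(i\cdot)$ extends holomorphically to $S_\varepsilon$.
\end{assumption}

Write $P(z):=p(-iz)$ and $Q(z):=q(-iz)$. Since $S_\varepsilon=-S_\varepsilon$, the assumption says that there is a holomorphic function $m$ on $S_\varepsilon$ with $Pm=Q$.

\begin{theorem}[{\cite[Theorem 4.3]{B1}}]\label{main}
Let Assumption \ref{ass} hold, and let $\dot L$ be a L\'evy white noise whose characteristic triplet $(a,\gamma,\nu)$ satisfies
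\begin{align}\label{log}
\int_{|r|>1}(\log|r|)^d\,\nu(dr)<\infty.
\end{align}
Then there is a stationary CARMA$(p,q)$ generalized process driven by $\dot L$.
\end{theorem}

\begin{proof}
Put $\delta:=\varepsilon/4$.

\emph{Step 1: $m$ grows at most polynomially on $S_{2\delta}$.} Let $\ell=\deg P$, and let $P_\ell$ be the homogeneous part of $P$ of degree $\ell$. A nonzero polynomial cannot vanish on a real ball, so there is $v\in\bR^d$ with $\|v\|<2\delta$ and $P_\ell(v)\ne0$. Fix $z\in S_{2\delta}$. Then $z+wv\in S_\varepsilon$ for all complex $w$ with $|w|\le1$, and
$$P(z+wv)=\sum_{j=0}^\ell c_jw^j,\quad\text{where }c_\ell=P_\ell(v)\text{ does not depend on }z.$$
The reversed polynomial $H(w):=\sum_{j=0}^\ell\overline{c_j}\,w^{\ell-j}$ satisfies $|H(0)|=|P_\ell(v)|$, and $H(w)=w^\ell\,\overline{P(z+wv)}$ for $|w|=1$. The maximum principle for $w\mapsto H(w)m(z+wv)$ therefore gives
\begin{align}\label{growth}
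|P_\ell(v)|\,|m(z)|\le\max_{|w|=1}|Q(z+wv)|\le C(1+\|z\|)^{\deg q},
\end{align}
with $C$ independent of $z$.

\emph{Step 2: the multiplier $m$ maps test functions to exponentially decaying functions.} For $\varphi\in\cD$ put $F:=(2\pi)^{-d}m\,\cF\varphi$ and
$$T\varphi(x):=\Re\int e^{ix\cdot\xi}F(\xi)\,d\xi.$$
By \eqref{decay} and \eqref{growth}, $F$ decays faster than any power, so $T\varphi$ is smooth. The map $T$ is linear and commutes with translations. If $\supp\varphi\subset B_R(0)$ and $N:=\deg q+d+1$, the same two estimates give
\begin{align}\label{F}
|F(z)|\le C_R\|\varphi\|_N(1+\|z\|)^{-d-1},\quad z\in S_{2\delta}.
\end{align}
Fix $x\in\bR^d$ and a unit vector $\theta\in\bR^d$ with $x\cdot\theta=\|x\|$. By \eqref{F}, the function
$$I(w):=\int e^{ix\cdot(\xi+w\theta)}F(\xi+w\theta)\,d\xi$$
is holomorphic in the disc $|w|<2\delta$. It is constant for real $w$ by translation invariance of $\lambda^d$, so it is constant on the disc. Hence, by \eqref{F} again,
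\begin{align}\label{exp}
|T\varphi(x)|\le|I(0)|=|I(i\delta)|\le C_R'\|\varphi\|_N\,e^{-\delta\|x\|}.
\end{align}

\emph{Step 3: $e^{-\delta\|\cdot\|}$ is an envelope.} Let $|r|>1$. If $\|x\|\ge\frac2\delta\log|r|$, then $|r|e^{-\delta\|x\|}\le e^{-\delta\|x\|/2}$. Therefore
$$\int\big(1\wedge|r|e^{-\delta\|x\|}\big)\,dx\le\lambda^d(B_1(0))\Big(\frac2\delta\log|r|\Big)^d+\int e^{-\delta\|x\|/2}\,dx,$$
and \eqref{env} follows from \eqref{log} and $\nu(\{|r|>1\})<\infty$.

By \eqref{exp} and Step 3, Proposition \ref{prop} applies to $T$ and yields a stationary generalized process $s$. For $\varphi\in\cD$ we have
$$m\,\cF(p(-D)\varphi)=mP\,\cF\varphi=Q\,\cF\varphi=\cF(q(-D)\varphi),$$
so $T(p(-D)\varphi)=q(-D)\varphi\in\cD$ by Fourier inversion. The last assertion of Proposition \ref{prop} now gives \eqref{weak}.
\end{proof}

\begin{remark}
The solution in \cite{B1} is $\varphi\mapsto\langle\dot L,G*(1-\Delta)^\alpha\varphi\rangle$, where $\alpha\in\bN$ is large and $G$ is the real function with $\cF G(\xi)=m(\xi)(1+\|\xi\|^2)^{-\alpha}$. Taking Fourier transforms gives $G*(1-\Delta)^\alpha\varphi=T\varphi$. The second paragraph of the proof of Theorem \ref{conv} holds for every $T$ as in Proposition \ref{prop}, so the two solutions coincide.
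\end{remark}

\begin{remark}
It is the strip that makes Step 1 elementary. For $q=1$, estimate \eqref{growth} shows that a polynomial without zeros in $S_\varepsilon$ is bounded away from zero on $S_{\varepsilon/2}$. A polynomial that merely has no real zeros, such as $\xi_1^2+(\xi_1\xi_2-1)^2$, can come arbitrarily close to zero on $\bR^d$. H\"ormander's inequality \cite{H58} is designed to cover such cases, which Assumption \ref{ass} already excludes.
\end{remark}

\end{document}
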